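\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{Graviton Exchange across a Cosmic Membrane\\ and the Spectrum of Lost Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the gravitational eikonal of two massless partons that cross a cosmic membrane in 5-dimensional spacetime, for an arbitrary deficit angle $\delta$. The spin of the graviton and the recoil of the membrane are included. The amplitude has a spectral representation with an elementary density. For $\delta\le\pi$ the correction to the flat eikonal vanishes identically if the membrane lies entirely on one side of the 3-brane. If the brane passes through the membrane and $\delta<\pi$, the amplitude is singular when the lost longitudinal momentum equals twice the transverse momentum transfer. We find the exponent and coefficient of this singularity, the spectrum of emitted gravitons and the mean lost momentum.
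\end{abstract}

\section{Introduction}

In models with TeV-scale gravity \cite{ADD}, parton collisions above the Planck energy and at large impact parameter $b$ are described by the eikonal sum of graviton exchanges \cite{tHooft,ACV,Kabat,GRW}. With one flat extra dimension the eikonal phase is $Gs/b$, where $G$ is the 5-dimensional Newton constant.

Aref'eva \cite{IA} proposed to include the gravitational field of the hadron by treating it as a cosmic membrane. The bulk then becomes $M^3\times C_\alpha$, where $C_\alpha$ is a cone of angle $\alpha=2\pi-\delta$, and the partons can lose a longitudinal momentum $2P$. In \cite{IA} graviton exchange is approximated by scalar exchange times the flat kinematical factor. The Born amplitude is written as a contour integral, which is evaluated for the toy angles $\alpha=\pi/N$ and is otherwise left to numerical study. The physical case $\delta\ll1$ was not solved there, and we know of no later computation of this amplitude.

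Several related problems have been studied. Scalar propagation on a cone is classical material \cite{Dowker,DJ,Hooft88}. Vector and tensor modes and Green functions are treated in \cite{AMO,IM,Linet}, and radiation by a body passing a cosmic string in \cite{AG}. Gal'tsov, Melkumova and Spirin showed perturbatively that a particle piercing a domain wall excites its bending mode, the branon \cite{GMS}.

In this paper we solve the exchange problem for the spin-2 graviton and all $\alpha$. Put $\lambda=2\pi/\alpha$ and let $q$ be the transverse momentum transfer. If the membrane is placed symmetrically on the brane and $\delta\le\pi$, the Born amplitude is
\be\label{intro}
{\cal M}=\frac{4\pi^2Gs^2}{q}\,\delta^{(1)}(P)
-16\lambda Gs^2\cos^2\frac{\pi\lambda}{2}
\int_0^\infty\frac{\sinh^2\xi\,\tanh\xi\,\tanh\lambda\xi}{\cosh2\lambda\xi-\cos\pi\lambda}\,
\frac{d\xi}{q^2-P^2\tanh^2\xi-i0}.
\ee
The first term is the flat amplitude. For $\delta\to0$ the second term becomes
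\be\label{intro2}
-\frac{\pi}{2}\,\frac{Gs^2\,\delta}{q^2-P^2-i0}.
\ee
Thus the lost momentum is peaked at $|P|=q$. The general result is given in (\ref{M}) and (\ref{chi}). It also shows that the doubling of the phase found in \cite{IA} for $\alpha=\pi$ does not occur for a spin-2 field.

Section 2 fixes the model, the graviton propagator and the form of the eikonal sum. Section 3 contains the derivation of the amplitude, its consequences and two independent checks. Extensions and limitations are discussed in the conclusion.

\section{Setup}

\subsection{Partons crossing the membrane}

As in \cite{IA}, the bulk is locally flat and the membrane is infinite and infinitely thin. Its tension is ${\cal T}=\delta/8\pi G$. In its rest frame
\be
ds^2=-dt^2+dx_\perp^2+dr^2+r^2d\theta^2,\qquad \theta\sim\theta+\alpha,\qquad \lambda=\frac{2\pi}{\alpha}>1 .
\ee
The halves $z>0$ and $z<0$ of the 3-brane are the rays $\theta=0$ and $\theta=\beta$, with $r=|z|$. We write the two angles between these rays as
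\be
\beta=\pi-\delta_1,\qquad \alpha-\beta=\pi-\delta_2,\qquad \delta_1+\delta_2=\delta .
\ee
If the tip is rounded and the brane runs through it along a geodesic, then by the Gauss--Bonnet theorem $\delta_1$ and $\delta_2$ are the parts of the total curvature on the two sides of the brane. A hadron living on the brane corresponds to the symmetric case $\delta_1=\delta_2=\delta/2$. The rays $\theta=0,\pi$ used in \cite{IA} correspond to $\delta_1=0$. We keep $\beta$ arbitrary.

The partons are massless, with energies $E_1,E_2$ and $s=4E_1E_2$. They move along $z=t-t_1$ and $z=t_2-t$ at transverse separation $\mathbf b$. Besides $\mathbf b$, the collision has a second parameter,
\be
\Delta=t_1-t_2 ,
\ee
the delay between the two crossings of the membrane. The partons pass each other at $z=-\Delta/2$.

Each trajectory consists of an incoming ray ($\sigma_i=-1$) and an outgoing ray ($\sigma_i=+1$). On these rays
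\be\label{source}
t=t_i+\sigma_ir,\qquad u_i=\partial_t+\sigma_ie_r,\qquad
T_i^{MN}=E_i\int_0^\infty dr\,u_i^Mu_i^N\,\delta^{(5)}\big(x,x_i(r)\big).
\ee

\subsection{Graviton propagator in the conical bulk}

For $r>0$ the trace-reversed metric perturbation obeys
\be\label{eom}
-\Box\bar h_{MN}=16\pi G\,T_{MN},\qquad \nabla^M\bar h_{MN}=0 .
\ee
Mode expansions for this system are known \cite{AMO,IM}. We derive the one we need, because the result depends on the behaviour at the tip.

For fields proportional to $e^{i\mathbf q\cdot x_\perp-i\omega t}$ we have $-\Box=\mu^2-\nabla^2_{C_\alpha}$, where
\be
\mu^2=q^2-\omega^2-i0 .
\ee
We keep the imaginary part finite until the end, so that $\re\mu>0$. Expand tensors in the frame $e_\pm=(e_r\mp ie_\theta)/\sqrt2$. The weight $j$ of a component is the number of factors $e_+$ minus the number of factors $e_-$. On a component of weight $j$ proportional to $e^{in\lambda\theta}$, the gradient along the cone is
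\be
\frac{e_+D_++e_-D_-}{\sqrt2},\qquad D_\pm=\partial_r\mp\frac lr,\qquad l=n\lambda+j .
\ee
The radial equation is Bessel's equation of order $\pm l$.

We define the thin membrane by the following conditions. Every angular mode is bounded as $r\to\infty$ and square integrable near the tip. The modes of weight zero, which include the induced metric of the membrane, are bounded at the tip.

\emph{These conditions determine the solution of (\ref{eom}) uniquely.} The modes of a homogeneous solution bounded at infinity are $\gamma_jK_l(\mu r)$, and $D_\pm K_l=-\mu K_{l\pm1}$. Boundedness at the tip removes all components of weight zero. The gauge condition with index along $M^3$ then gives $\gamma_1+\gamma_{-1}=0$. One of the orders $|n\lambda\pm1|$ is at least 1, so square integrability gives $\gamma_{\pm1}=0$. The gauge condition with index along the cone now gives $\gamma_{\pm2}=0$.

The solution is generated by the kernels
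\be\label{G}
{\cal G}_j=\frac1\alpha\sum_{n\in\mathbb Z}e^{in\lambda(\theta-\theta')}
\int_0^\infty\frac{m\,dm}{m^2+\mu^2}\,J_{\nu}(mr)J_{\nu}(mr'),\qquad
\nu=\begin{cases}|n|\lambda+j\sgn n,& n\neq0,\\ |j|,& n=0.\end{cases}
\ee
To see this, note that all the orders satisfy $\nu>-1$. The integral therefore equals $I_\nu(\mu r_<)K_\nu(\mu r_>)$ \cite[6.541.1]{GR}, which gives the wave equation and the stated conditions on the modes. It remains to check the gauge condition. With $\kappa=\sgn n$ we have $\nu=\kappa l$ and
\be\label{ladder}
D_\pm J_{\kappa l}(mr)=\mp\kappa\, m\,J_{\kappa(l\pm1)}(mr).
\ee
For $n=0$ one may take $\kappa=1$, since $J_{-j}=(-1)^jJ_j$. By (\ref{ladder}), the divergence of the tensor kernel at $x$ is minus the symmetrized gradient at $x'$ of the vector kernel $V$, built from ${\cal G}_0$ and ${\cal G}_{\pm1}$. On each ray (\ref{source}) the integrand is then a total derivative of $u\cdot V$. The boundary terms vanish exponentially at infinity. At the tip $V_r\to0$, because $\nu>0$ for $j=\pm1$, while $V_t$ has a limit independent of direction. The terms from the incoming and outgoing rays cancel, and $\nabla^M\bar h_{MN}=0$.

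For $\delta<\pi$ the modes $(n,j)=\pm(1,-2)$ have the negative order $\lambda-2$. Replacing it by $2-\lambda$ would violate (\ref{ladder}) and hence the gauge condition. The resulting term $r^{\lambda-2}$ is not a physical singularity. It is removed by a gauge transformation with parameter proportional to the gradient of $I_\lambda(\mu r)e^{\pm i\lambda\theta+i\mathbf q\cdot x_\perp-i\omega t}$, which vanishes at the tip. We shall see in Section 3.2 that these modes carry the recoil of the membrane.

\subsection{Eikonalization with lost momentum}

In the eikonal approximation the partons act as classical sources on fixed trajectories. The sum of ladders and crossed ladders is a Gaussian integral over $h_{MN}$ and equals $e^{i\chi}$ \cite{Kabat}. Since the sources are traceless,
\be\label{chidef}
\chi(\mathbf b,\Delta)=\chi[T_1,T_2]\equiv 8\pi G\int T_1^{MN}(-\Box)^{-1}T_{2\,MN}.
\ee
We normalize the amplitude as in \cite{IA}, by extracting $i(2\pi)^3$ times the delta function of momentum along $M^3$, and put $P=\frac12(p_1+p_2-p_3-p_4)_z$. If parton 1 gives energy $\omega$ to parton 2, the $z$-momentum of each decreases by $\omega$. Hence $P=\omega$ is conjugate to $\Delta$, and for $q,|P|\ll E_{1},E_2$
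\be\label{eik}
{\cal M}_{\rm eik}=-is\int d^2b\,d\Delta\;e^{-i\mathbf q\cdot\mathbf b+iP\Delta}\big(e^{i\chi(\mathbf b,\Delta)}-1\big).
\ee
If $\chi$ does not depend on $\Delta$, this is $2\pi\delta^{(1)}(2P)$ times the usual eikonal amplitude. The Born amplitude ${\cal M}$ is the term linear in $\chi$.

In \cite{IA} the phase is exponentiated at fixed $P$. The values of $P$ in successive exchanges add, however, so the exponentiation has to be done at fixed $\Delta$, as in (\ref{eik}). The self-interaction of each parton gives a factor independent of $\mathbf b$ and $\Delta$. We return to it, and to the smearing of the sources needed beyond the Born term, in Section 3.3.

\section{Eikonal for an arbitrary deficit angle}

\subsection{Graviton exchange}

Take one ray from each trajectory and put $\sigma=\sigma_1\sigma_2$. The angle between the rays is $\theta_+=\beta$ for $\sigma=1$ and $\theta_-=0$ for $\sigma=-1$. The contraction of $u_1u_1$ with $u_2u_2$, with the radial directions turned by an angle $w$, is $(\cos w-\sigma)^2=\sum_jc_je^{ijw}$. Thus the components of weight $j$ enter with the coefficients
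\be
c_0=\tfrac32,\qquad c_{\pm1}=-\sigma,\qquad c_{\pm2}=\tfrac14 .
\ee
Equations (\ref{source}), (\ref{chidef}) and (\ref{eik}) give ${\cal M}=2\pi Gs^2\Lambda$ at $\omega=P$, where
\be\label{Lam}
\Lambda=\lim_{\eta\to0^+}\sum_{\sigma_1,\sigma_2}\int_0^\infty dr\int_0^\infty dr'\,
e^{-pr-p'r'}\sum_jc_j\,{\cal G}_j(r,r';\theta_\sigma),
\ee
with $p=\eta+i\sigma_1\omega$ and $p'=\eta-i\sigma_2\omega$. The limit is taken in the sense of distributions in $\omega$.

For $\nu>-1$ and $\re p>0$ one has \cite[6.611.1]{GR}
\be
\int_0^\infty e^{-pr}J_\nu(mr)\,dr=\frac{e^{-\nu a}}{m\cosh a},\qquad
\sinh a=\frac pm,\quad \re a>0,\quad|\im a|<\frac\pi2 .
\ee
The two radial integrals therefore depend on $\nu$ only through $e^{-\nu A}$, with $A=a+a'$, and the sum over $n$ is geometric. Define
\be\label{Pi}
\Pi_\theta(A)=\sum_{n}e^{in\lambda\theta-|n|\lambda A}=\frac{\sinh\lambda A}{\cosh\lambda A-\cos\lambda\theta}.
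\ee
For $n\ne0$ the sum over $j$ gives the factor $(\cosh A-\sigma)^2$. For $n=0$ it gives $\frac32-2\sigma e^{-A}+\frac12e^{-2A}$. Together,
\be\label{N}
N_\sigma(A;\theta)\equiv\sum_{n,j}c_je^{in\lambda\theta-\nu A}
=(\cosh A-\sigma)^2\,\Pi_\theta(A)+\sinh A\,(2\sigma-\cosh A).
\ee
We have $p'=\bar p$ for $\sigma=1$ and $p'=p$ for $\sigma=-1$. From now on let $p=\eta+i\omega$. Then
\be\label{Phi}
\Lambda=\lim_{\eta\to0^+}\int_0^\infty\frac{dm}{m}\,\frac{\Phi}{m^2+\mu^2},\qquad
\Phi=\frac2\alpha\left[\frac{N_+(2\re a;\beta)}{|\cosh a|^2}+\re\frac{N_-(2a;0)}{\cosh^2a}\right],
\ee
where
\be\label{Nminus}
N_-(2a;0)=4\cosh^4a\,\coth\lambda a-\sinh2a\,(2+\cosh2a).
\ee
We take the limit in four steps.

\medskip\noindent\emph{The flat term.} Since $\alpha\lambda=2\pi$, the pole of $\Phi$ at $a=0$ is that of
\be
\Phi_0=\frac4\pi\re\frac1{\sinh a}=\frac{4m}\pi\,\frac{\eta}{\eta^2+\omega^2}.
\ee
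This function contributes $2\eta/[\mu(\eta^2+\omega^2)]\to2\pi\delta^{(1)}(\omega)/q$ to $\Lambda$. For $\omega\ne0$ it tends to zero pointwise.

\medskip\noindent\emph{Bounds on the remainder.} The difference $\Phi-\Phi_0$ depends only on $p/m$. The following estimates are uniform in $\arg p$.
\begin{itemize}
\item For $m\gg|p|$ it is $O(|p|/m)$, because $N_+=O(A)$ and (\ref{Nminus}) is odd in $a$.
\item For $m\ll|p|$ it is $O\big((m/|p|)^{\min(1,2\lambda-2)}\big)$, because all orders in (\ref{N}) obey $\nu\ge\min(0,\lambda-2)$.
\item Near $m=|p|$ both numerators in (\ref{Phi}) are $O(|\cosh a|)$. For $N_+$ this uses $\sinh\re a\le|\cosh a|$. As $|\cosh a|^2\ge\big|1-|p|^2/m^2\big|$, the singularity is at most an inverse square root.
\end{itemize}
The only other singularities are the simple poles of $\coth\lambda a$ at $a=\pm i\varphi_k$, where
\be\label{phik}
\varphi_k=\frac{k\alpha}{2},\qquad k=1,2,\dots,\qquad k\alpha<\pi .
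\ee
They are absent for $\alpha\ge\pi$. When present, they give Cauchy integrals in $\ln m$ whose densities are bounded, with their derivatives, uniformly in $p$.

The contribution of $\Phi-\Phi_0$ is therefore bounded uniformly in $p$, and its limit has no term supported at $\omega=0$. For $\omega\neq0$ we may pass to the limit under the integral, using the Sokhotski--Plemelj formula at the poles. Since $\Lambda$ is even, take $\omega>0$.

\medskip\noindent\emph{The region $m>\omega$.} Here $m=\omega/\sin\varphi$ and $a\to i\varphi$. The function $N_+$ tends to zero and $N_-/\cosh^2a$ becomes purely imaginary. Only the poles survive:
\be
\Phi\,\frac{|dm|}{m}\to\sum_k\frac{4\cos^3\varphi_k}{\sin\varphi_k}\,\delta^{(1)}(\varphi-\varphi_k)\,d\varphi,
\qquad m^2+\mu^2=q^2+\omega^2\cot^2\varphi .
\ee

\medskip\noindent\emph{The region $m<\omega$.} Here $m=\omega/\cosh\xi$ and $a\to\xi+i\pi/2$, so that $|\cosh a|^2$ and $-\cosh^2a$ both tend to $\sinh^2\xi$. The series (\ref{Pi}) gives
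\be\label{shift}
\re\Pi_\theta(2\xi+i\pi)=\tfrac12\big[\Pi_{\theta+\pi}(2\xi)+\Pi_{\theta-\pi}(2\xi)\big].
\ee
Consequently
\begin{align}
N_+(2\xi;\beta)&=4\sinh^4\xi\;\Pi_\beta(2\xi)+\sinh2\xi\,(2-\cosh2\xi),\nonumber\\
\re N_-(2\xi+i\pi;0)&=4\sinh^4\xi\;\Pi_\pi(2\xi)+\sinh2\xi\,(2-\cosh2\xi).
\end{align}
The last terms cancel in (\ref{Phi}). We get $m^2+\mu^2=q^2-\omega^2\tanh^2\xi-i0$ and $\Phi\,|dm|/m\to-2\rho(\xi)\,d\xi$, where
\be\label{rho0}
\rho(\xi)=\frac4\alpha\,\frac{\sinh^3\xi}{\cosh\xi}\,\big[\Pi_\pi(2\xi)-\Pi_\beta(2\xi)\big].
\ee

\medskip
Since $\pi-\beta=\delta_1$ and $\pi+\beta=\alpha+\delta_2$, we have
\be\label{C}
\cos\lambda\pi-\cos\lambda\beta=2C,\qquad C\equiv\sin\frac{\lambda\delta_1}{2}\,\sin\frac{\lambda\delta_2}{2},
\ee
and the density takes the form
\be\label{rho}
\rho(\xi)=\frac{8C}{\alpha}\,\frac{\sinh^3\xi}{\cosh\xi}\,
\frac{\sinh2\lambda\xi}{(\cosh2\lambda\xi-\cos\lambda\pi)(\cosh2\lambda\xi-\cos\lambda\beta)} .
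\ee
Collecting the contributions, we obtain the main result. For all $0<\alpha<2\pi$ and all $\beta$,
\be\label{M}
\boxed{\;{\cal M}=4\pi Gs^2\left[\frac{\pi\,\delta^{(1)}(P)}{q}
-\int_0^\infty\frac{\rho(\xi)\,d\xi}{q^2-P^2\tanh^2\xi-i0}
+\sum_k\frac{2\cos^3\varphi_k\,\sin\varphi_k}{q^2\sin^2\varphi_k+P^2\cos^2\varphi_k}\right]}
\ee
The Fourier transform of $1/(q^2+c^2P^2)$ with measure $d^2q\,dP/(2\pi)^3$ is $1/\big(4\pi\sqrt{\Delta^2+c^2b^2}\big)$. Applying this to each term gives the eikonal phase
\be\label{chi}
\boxed{\;\chi=Gs\left[\frac1b
-\int_0^\infty\frac{\rho(\xi)\,d\xi}{\sqrt{\Delta^2-b^2\tanh^2\xi-i0}}
+\sum_k\frac{2\cos^2\varphi_k}{\sqrt{b^2+\Delta^2\tan^2\varphi_k}}\right]}
\ee
The sums run over (\ref{phik}) and are empty for $\delta\le\pi$. In the symmetric case $\lambda\beta=\pi$ and $C=\cos^2(\pi\lambda/2)$, which gives (\ref{intro}).

Let $\delta\le\pi$ and $\delta_{1},\delta_2\ge0$. Then $\rho\ge0$, and $\rho\equiv0$ exactly when $\delta_1\delta_2=0$. \emph{If the membrane lies on one side of the brane, the exchange amplitude equals the flat one to all orders in $\delta$.} This covers the rays $\theta=0,\pi$ of \cite{IA}. Momentum is lost in the exchange only if the brane passes through the membrane, as it does for a hadron.

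\subsection{Small deficit angle and the singularity at $|P|=q$}

Put $\epsilon=\lambda-1=\delta/\alpha$. At large $\xi$, (\ref{rho}) gives
\be\label{tail}
\rho(\xi)=\frac{4C}{\alpha}\,e^{-2\epsilon\xi}\big[1+O(e^{-2\xi})\big].
\ee
This tail comes from the modes of order $\lambda-2$. In the variable $v=1/\cosh^2\xi$ the denominator in (\ref{M}) is $\mu^2+P^2v$, and
\be
\rho\,d\xi=\frac{2C}{\alpha}\Big(\frac v4\Big)^\epsilon\,[1+O(v)]\,\frac{|dv|}{v}.
\ee
Let $0<\epsilon<1$, that is $0<\delta<\pi$. Using $\int_0^\infty v^{\epsilon-1}dv/(1+v)=\pi/\sin\pi\epsilon$, we find as $q\to|P|\ne0$
\be\label{branch}
{\cal M}=-4\pi Gs^2\,\frac{\lambda C}{\sin\pi\epsilon}\,
\frac{(q^2-P^2-i0)^{\epsilon-1}}{(4P^2)^\epsilon}+O(1).
\ee
So the amplitude has a branch point at $|P|=q$, with exponent $-1+\delta/\alpha$.

Now let $\delta\to0$ with $\delta_1,\delta_2\ge0$. The density is of second order in the deficit, but it extends up to $\xi\sim1/\epsilon$. For $\delta\le2\pi/3$ both cosines in (\ref{rho}) are non-positive. The estimate (\ref{tail}) then holds uniformly in $\delta$, also after differentiation in $\xi$, and $\rho/C=O(\xi^4)$ at small $\xi$. Let $f(\tanh\xi)$ be either of the kernels in (\ref{M}) and (\ref{chi}), with $|P|\ne q$ or $|\Delta|\ne b$ respectively. Then $f(\tanh\xi)-f(1)=O(e^{-2\xi})$ at large $\xi$, so
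\be
\int_0^\infty\rho\,f\,d\xi=\frac{2C}{\delta}\,f(1)+O(C)=\frac{\delta_1\delta_2}{2\delta}\,f(1)+O(\delta_1\delta_2).
\ee
At fixed arguments we obtain
\begin{align}
{\cal M}&=4\pi Gs^2\left[\frac{\pi\,\delta^{(1)}(P)}{q}-\frac{\delta_1\delta_2}{2\delta}\,\frac1{q^2-P^2-i0}+O(\delta_1\delta_2)\right],\label{Msmall}\\
\chi&=Gs\left[\frac1b-\frac{\delta_1\delta_2}{2\delta}\,\frac1{\sqrt{\Delta^2-b^2-i0}}+O(\delta_1\delta_2)\right].\label{chismall}
\end{align}
In the symmetric case $\delta_1\delta_2/2\delta=\delta/8$, which gives (\ref{intro2}).

The correction is the propagator of a massless field on the membrane. Its residue can be checked without using the cone, by the branon method of \cite{GMS}. In flat space a Nambu--Goto membrane with displacements $X^a$, $a=z,y$, has the Lagrangian
\be
-\frac{\cal T}{2}(\partial X^a)^2+X^aF_a,\qquad
F_a={\cal T}\big(\partial^{\check\mu}h_{\check\mu a}-\tfrac12\partial_ah^{\check\mu}{}_{\check\mu}\big),
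\ee
where $y$ is the extra coordinate and $\check\mu$ runs over $M^3$. The shock wave of parton $i$ \cite{AS} is $h_{MN}=H_iu_Mu_N$. It depends on $t\mp z$, and its Fourier transform at $z=0$ is $H_i=8\pi GE_i\,e^{-q|y|}/q$. Hence $F_z=\pm\frac12{\cal T}\partial_tH_i$ and $F_y=\frac12{\cal T}\partial_yH_i$, with the upper signs for parton 1. We average $F_y$ over the thin core, whose fractions $\delta_1/\delta$ and $\delta_2/\delta$ lie at $y>0$ and $y<0$. This gives
\be\label{force}
F_z=\mp\frac{i\omega}{2q}\,E_i\,\delta,\qquad F_y=-\frac12E_i\,(\delta_1-\delta_2).
\ee
Branon exchange therefore contributes to ${\cal M}$ the term
\be\label{branon}
\frac{s\,F_1^*\cdot F_2}{{\cal T}(q^2-P^2)}
=\frac{\pi Gs^2}{2\delta}\;\frac{(\delta_1-\delta_2)^2-\delta^2P^2/q^2}{q^2-P^2}.
\ee
At $P^2=q^2$ the numerator of the last fraction is $-4\delta_1\delta_2$, and the residue agrees with (\ref{Msmall}). For $\delta_1=0$ the two branons cancel at the pole.

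\subsection{Graviton emission and the mean lost momentum}

The phase (\ref{chi}) is complex for $|\Delta|<b$, because each parton radiates when it crosses the membrane and the two waves interfere. For the total source $T=T_1+T_2$ the vacuum amplitude is $\exp(\frac i2\chi[T,T])$. The mean number of gravitons is thus ${\cal N}=\im\chi[T,T]$, and only the region $m<|\omega|$ contributes to it.

In $\chi[T_i,T_i]$ the angles $\theta_+$ and $\theta_-$ are interchanged. By (\ref{shift}), $-\rho$ is then replaced by
\be
\rho_0=\frac4\alpha\,\frac{\sinh^3\xi}{\cosh\xi}\,\Big[\Pi_0(2\xi)-\tfrac12\Pi_{\delta_1}(2\xi)-\tfrac12\Pi_{\delta_2}(2\xi)\Big].
\ee
We take the imaginary part of $1/(q^2-\omega^2\tanh^2\xi-i0)$ and integrate over $\mathbf q$. The spectrum of gravitons with energy $\omega>0$ and $q=\omega\tanh\xi$ is
\be\label{spec}
\frac{d{\cal N}}{d\omega\,d\xi}=4G\Big[(E_1^2+E_2^2)\,\rho_0(\xi)-2E_1E_2\,\rho(\xi)\,J_0(\omega b\tanh\xi)\cos\omega\Delta\Big].
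\ee
With $s_{in}=\sin(n\lambda\delta_i/2)$, the series (\ref{Pi}) gives
\be
\rho_0\pm\rho=\frac8\alpha\,\frac{\sinh^3\xi}{\cosh\xi}\sum_{n\ge1}\big[s_{1n}\mp(-1)^ns_{2n}\big]^2e^{-2n\lambda\xi}\ge0 .
\ee
So (\ref{spec}) is non-negative, as unitarity requires.

For point partons the spectrum does not fall with $\omega$. To obtain finite totals, and to use (\ref{eik}) beyond the Born term, we convolve both sources with the same smooth, even, compactly supported profile in $(t,x_\perp)$. This preserves the gauge condition and multiplies all the Fourier integrands by a squared form factor. The energy $W_i$ radiated by parton $i$ alone is then finite and proportional to $E_i^2$. The elastic factor, including the self-interactions, has modulus $e^{-{\cal N}/2}\le1$.

We can now sum over the emitted gravitons. Up to a constant phase, their final state is $|\Psi\rangle=e^{i\re\chi}|f_1+f_2\rangle$. Here $|f\rangle$ is a normalized coherent state and $f_i\propto e^{i\omega t_i}$ is the emission amplitude of parton $i$. The energy of this parton is the operator $i\partial/\partial t_i$, and $2P$ is the difference of the two energy losses. Therefore
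\be
2\langle P\rangle=-i\langle\Psi|(\partial_{t_1}-\partial_{t_2})|\Psi\rangle
=2\,\partial_\Delta\re\chi+\re\big(f_1+f_2,\;\omega(f_1-f_2)\big).
\ee
The interference terms cancel in the real part, and
\be\label{mean}
\langle P\rangle=\partial_\Delta\re\chi+\tfrac12(W_1-W_2).
\ee
For wave packets this is to be averaged over $\mathbf b$ and $\Delta$.

For $E_1=E_2$ the last term vanishes, and the smearing can be removed away from $|\Delta|=b$. For $\delta\le\pi$ and $|\Delta|>b$ we get
\be
\langle P\rangle=Gs\,\Delta\int_0^\infty\frac{\rho(\xi)\,d\xi}{(\Delta^2-b^2\tanh^2\xi)^{3/2}} .
\ee
For $\delta_1,\delta_2>0$ this has the sign of $\Delta$, so the pair recoils away from the membrane. In the symmetric case at small $\delta$,
\be
\langle P\rangle=\frac{Gs\,\delta}{8}\,\frac{\Delta}{(\Delta^2-b^2)^{3/2}}+O(\delta^2),\qquad|\Delta|>b .
\ee
For $|\Delta|<b$ the two crossings are spacelike separated, and (\ref{chismall}) gives $\langle P\rangle=O(\delta^2)$.

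\subsection{The toy angles $\alpha=\pi/N$}

Let $\alpha=\pi/N$ and $\beta=\pi$, as in \cite{IA}. Then $\rho=0$, and (\ref{chi}) becomes
\be\label{toy}
\chi=\frac{Gs}{b}+2\sum_{k=1}^{N-1}\frac{Gs\cos^2\varphi_k}{\sqrt{b^2+\Delta^2\tan^2\varphi_k}},\qquad\varphi_k=\frac{k\pi}{2N}.
\ee
The method of images gives an independent check. In the covering plane, parton 2 meets $2N$ straight copies of parton 1, rotated through the angles $2\varphi_k$, $k=0,\dots,2N-1$. For the $k$-th copy the squared invariant energy is $s_k=s\cos^2\varphi_k$. Projecting the separation orthogonally to the two null velocities gives $b_k^2=b^2+\Delta^2\tan^2\varphi_k$. The sum of the flat phases $Gs_k/b_k$ is (\ref{toy}).

The copy $k=N$ moves parallel to parton 2 and has $s_N=0$. The approximation of \cite{IA} assigns the factor $s^2$ to every image, and this copy then doubles the phase for $N=1$. With graviton exchange it does not contribute, and the phase for $N=1$ is exactly $Gs/b$.

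For the symmetric placement at $\alpha=\pi$ the correction does not vanish. With $x=\tanh\xi$ one has $\rho\,d\xi=\frac2\pi\,x^2dx/(1+x^2)$, and (\ref{chi}) gives $\re\chi=Gs/\sqrt{b^2+\Delta^2}$ for $|\Delta|<b$.

\section{Conclusion and Discussion}

We have obtained the Born amplitude (\ref{M}) and the eikonal phase (\ref{chi}) of the cosmic membrane model of \cite{IA}, with spin-2 exchange, for every deficit angle and every angle between the two halves of the brane. For a hadron on the brane the correction is of first order in $\delta$. Its signature is a peak at lost longitudinal momentum $2|P|=2q$, with the shape (\ref{branch}).

The computation of $\Lambda$ does not use the number of transverse directions, and the trace term of the propagator drops out for massless sources. Formula (\ref{M}) therefore holds for a conical defect in any dimension $D\ge4$, including a cosmic string in $D=4$.

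With more than one extra dimension a hadron membrane is not conical, and we have no exact solution. The tree-level branon term (\ref{branon}) can still be computed. On the brane $H_i=2E_i{\cal A}/s^2$, where ${\cal A}(s,q)$ is the flat Born amplitude. For a symmetric Nambu--Goto membrane the pole part is then
\be
-\frac{{\cal T}\,q^2{\cal A}^2}{4s^2\,(q^2-P^2)},
\ee
which reduces to (\ref{intro2}) for ${\cal A}=4\pi Gs^2/q$.

Our results are exact in $\delta$ within the leading eikonal approximation and gravity linearized around the cone. The thin membrane was defined by the conditions of Section 2.2. We have checked these against Nambu--Goto dynamics at the pole, but have not derived them from a model of the hadron interior. A real hadron has a finite size and is not a pure-tension object, and we expect this to broaden and shift the peak. We have not treated the RS2 and DGP backgrounds or the particle decays mentioned in \cite{IA}.

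\end{document}
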